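# A short proof that stationary reflected Brownian motion can be simulated to any tolerance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchet and Chen showed that the stationary law of a multidimensional reflected Brownian motion can be sampled with almost sure error $\varepsilon$ at expected cost $O(\varepsilon^{-a_C-2}\log(1/\varepsilon))$, where $a_C>0$ depends on the covariance. We give a short, elementary proof, which also improves the cost to $O(\varepsilon^{-2}\log(1/\varepsilon))$. We write the stationary vector as a locally Lipschitz function of a single Brownian bridge, and truncate the wavelet series of that bridge once.

## 1. Introduction

### Setting

Inequalities, suprema and infima of vectors are taken coordinatewise. We write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for the induced matrix norm. Let $R=I-P$, where $P$ is a nonnegative $d\times d$ matrix of spectral radius less than one. Then $R^{-1}=\sum_{k\ge0}P^k\ge0$.

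Let $\chi$ be a càdlàg path with $\chi(0)=0$. Its *reflection* is the unique path
$$y=\chi+RL\ge0$$
for which $L$ is right-continuous and nondecreasing, $L(0)=0$, and each measure $dL_i$ is carried by $\{s:y_i(s)=0\}$ [10, 12].

Reflected Brownian motion (RBM) is the reflection of $vt+AB(t)$, where $B$ is a standard $d$-dimensional Brownian motion. We assume the stability condition
$$R^{-1}v<0.$$
Then $y(S)$ converges in law, as $S\to\infty$, to the unique stationary distribution $\pi$ [11]. The same holds for any integrable Lévy input with mean $v$ [12, §2]. These facts define the problem, and we cite no other result about reflection in the proofs.

### Previous results

The main theorem of Blanchet and Chen [2, Theorem 4, with the error guarantee in Proposition 5] is the following.

> For nonsingular $A$, one can simulate a vector that is almost surely within $\varepsilon$ of a vector with law $\pi$, using an expected number $O(\varepsilon^{-a_C-2}\log(1/\varepsilon))$ of random variables.

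The constant $a_C>0$ comes from the exit time of Brownian motion from a cone determined by $A$. They take $a_C=d$ when $A$ has nonnegative entries.

I know of no other proof of this theorem and no better bound. Related work addresses different questions.

- Blanchet and Murthy [5] sample RBM exactly at a finite time, with infinite expected cost.
- Blanchet, Chen, Si and Glynn [4] estimate stationary expectations at a cost nearly linear in $d$. Their guarantee is in mean square, not almost sure.
- Simulation with almost sure error has been extended to other processes [3, 6, 14]. Like [2], these papers search sequentially for the last unusually large wavelet coefficient.

### What is new

**Theorem 1.** Let $R^{-1}v<0$, and let $A$ be any $d\times d$ matrix. Let $Y_\varepsilon$ be the output of the algorithm in Section 4, and let $N(\varepsilon)$ be the number of uniform random variables it uses. On the same probability space there are a vector $Y$ with law $\pi$ and a random variable $\Xi$ with all moments finite such that, almost surely, for all $\varepsilon\in(0,1/2]$,
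$$|Y_\varepsilon-Y|\le\varepsilon,\qquad N(\varepsilon)\le\Xi\,\varepsilon^{-2}\log(1/\varepsilon).$$
In particular, $\mathbb E N(\varepsilon)=O(\varepsilon^{-2}\log(1/\varepsilon))$. The number of real operations is $O(N(\varepsilon))$.

As in [2], the parameters $d,v,A,R$ are fixed and real arithmetic is exact. Theorem 1 contains the Blanchet–Chen theorem and removes $a_C$ from the exponent. It uses a different sampler, so it makes no claim about the running time of theirs.

The proof in [2] uses:

- a dominating process and a comparison theorem;
- exponential tilting, to sample the all-time maximum of a random walk;
- sequential searches for large wavelet coefficients;
- an approximate coalescence time, with bookkeeping of the conditioning created by each failed test;
- the cone exit-time estimates of Burkholder and DeBlassie.

Our proof of Theorem 1 uses none of these. A convex combination of two paths controls the infinite time horizon (Lemma 3). One exponential variable per coordinate bounds all wavelet coefficients in advance (Lemma 5).

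The appendix is not needed for Theorem 1. It gives a short proof of the companion result for compound Poisson input [2, Theorem 2].

### Sources of the ideas

Truncating a wavelet series under an almost sure bound on its coefficients is the idea of [2]. The backward construction of a stationary queue is due to Loynes [15], and for networks to Kella and Whitt [13]. The minimality of $L$, reproved in Lemma 2, is classical; see [12, §2].

Continuity of stationary queueing maps, in norms such as $\sup_t|w(t)|/(1+t)$, is a familiar tool in large deviations [9, 17]. Lemma 3 is a quantitative version, modelled on the usual proof that a bounded convex function is locally Lipschitz. Lemma 5 uses the exponential race, or Gumbel-max trick, with the winner sampled first as in [16]. The change of time between Brownian bridge and Brownian motion is Doob's [8].

## 2. The stationary vector as a Lipschitz function of the input

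Let $x:[0,\infty)\to\mathbb R^d$ satisfy $x(0)=0$. It represents the input read backwards in time. Say that a function $f$ *covers* $x$ on an interval if, on that interval,
$$f\text{ is nonincreasing}\qquad\text{and}\qquad Rf\ge x.$$
Define
$$F_S(x)=\inf\{f(0): f\text{ covers }x\text{ on }[0,S]\},$$
and define $F_\infty(x)$ in the same way using $[0,\infty)$. Every cover has $f(0)\ge0$, because $Rf(0)\ge0$ and $R^{-1}\ge0$. When $d=1$ and $R=1$, we recover Loynes's formula $F_\infty(x)=\sup_t x(t)$.

**Lemma 2.** Let $S<\infty$, and let $x$ be left-continuous with right limits.

(a) $RF_S(x)=y(S)$, where $y$ is the reflection of $\chi(s)=x(S)-x(S-s)$, $0\le s\le S$.

(b) If $R^{-1}z\le0$ and $x(t)\le x(S)+(t-S)z$ for all $t\ge S$, then $F_{S'}(x)=F_S(x)$ for $S\le S'\le\infty$.

*Proof.* (a) The substitution $\ell(s)=f(S-s)-R^{-1}x(S)$ is a bijection between covers $f$ and nondecreasing functions $\ell$ with $\chi+R\ell\ge0$. Under it, $Rf(0)=\chi(S)+R\ell(S)$. The function $L$ is one such $\ell$, so it suffices to show that $L\le\ell$ for every such $\ell$.

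Since $R\ell(0)\ge0$, we have $\ell\ge0$. Put $c=\sup_{[0,S]}(L-\ell)^+$. If $r\le s$ and $y_i(r)=0$, then $(RL(r))_i\le(R\ell(r))_i$, and hence
$$L_i(r)\le\ell_i(r)+(Pc)_i\le\ell_i(s)+(Pc)_i.$$
Such times $r$ carry $dL_i$ on $[0,s]$, and the right side is nonnegative. So $L_i(s)\le\ell_i(s)+(Pc)_i$ for all $s$. This gives $c\le Pc$, that is, $Rc\le0$. Hence $c=0$.

(b) A cover on a longer interval restricts to a cover on $[0,S]$. Conversely, a cover on $[0,S]$ extends by $f(t)=f(S)+(t-S)R^{-1}z$. ∎

Put $h=R^{-1}\mathbf 1\ge\mathbf 1$ and $\kappa=\|R\|\,|h|$. By stability, we can fix $\delta>0$ with
$$R^{-1}v+2\delta h\le0.$$
For a path $w$ with $w(0)=0$, write
$$x_w(t)=vt+w(t),\qquad \Phi(w)=RF_\infty(x_w).$$

**Lemma 3.** Let $K\ge0$ and $0\le\eta\le\delta$. Suppose that $w(0)=w'(0)=0$ and that, for all $t\ge0$,
$$|w(t)|,\ |w'(t)|\le K+\delta(1+t),\qquad |w(t)-w'(t)|\le\eta(1+t).$$
Then $\Phi(w)$ and $\Phi(w')$ are finite, and
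$$|\Phi(w)-\Phi(w')|\le\kappa\,(2+K/\delta)\,\eta .$$

*Proof.* The function $g(t)=tR^{-1}v+\bigl(K+2\delta(1+t)\bigr)h$ is nonincreasing. It covers $x_w$ with room to spare:
$$Rg(t)\ge x_w(t)+\delta(1+t)\mathbf 1 .$$
In particular, $F_\infty(x_w)$ is finite.

Let $f$ be any cover of $x_w$, and put $\lambda=\eta/\delta$. Then $(1-\lambda)f+\lambda g$ is nonincreasing, and
$$R\bigl((1-\lambda)f+\lambda g\bigr)(t)\ge x_w(t)+\eta(1+t)\mathbf 1\ge x_{w'}(t).$$
So it covers $x_{w'}$. Since $f(0)\ge0$, taking the infimum over $f$ gives
$$F_\infty(x_{w'})\le F_\infty(x_w)+\lambda(K+2\delta)h .$$
The same holds with $w$ and $w'$ exchanged. Thus $|F_\infty(x_w)-F_\infty(x_{w'})|\le\lambda(K+2\delta)|h|$, and applying $R$ finishes the proof. ∎

**Corollary 4.** If $W=AB$, then $\Phi(W)$ has law $\pi$.

*Proof.* Let $W^S(t)=W(\min(t,S))$. By Lemma 2 with $z=v$, the vector $\Phi(W^S)$ is the value at time $S$ of the reflection of $vs+W(S)-W(S-s)$. This input has the same law as $vs+W(s)$ on $[0,S]$. So $\Phi(W^S)$ converges in law to $\pi$.

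Almost surely $W(t)/t\to0$. Hence $K=\sup_t(|W(t)|-\delta t)$ is finite, and both $|W(t)|$ and $|W^S(t)|$ are at most $K+\delta t$. Moreover,
$$\sup_{t\ge0}\frac{|W(t)-W^S(t)|}{1+t}\le2\sup_{t\ge S}\frac{|W(t)|}{1+t}\longrightarrow0 .$$
By Lemma 3, $\Phi(W^S)\to\Phi(W)$ almost surely. ∎

## 3. Approximating Brownian motion on the whole half-line

We first generate a Gaussian sequence in such a way that a bound on all its terms is known at the start.

**Lemma 5.** Let $p_k=1/(k(k+1))$ for $k\ge1$. Take the following independent random variables:

- $M,E_1',E_2',\dots$, exponential with mean one;
- $V_1,V_2,\dots$, uniform on $(0,1)$;
- $J$, with $\mathbb P(J=k)=p_k$. (Take $J=\lfloor1/U\rfloor$ with $U$ uniform.)

Put
$$E_k=p_kM+E_k'\,1_{\{k\ne J\}},\qquad \xi_k=\sqrt{-2\log(1-e^{-E_k})}\,\cos(2\pi V_k).$$
Then the $\xi_k$ are independent standard Gaussians, and for every $k$,
$$\xi_k^2\le2\log(1+1/M)+4\log(k+1).$$

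*Proof.* Let $\tilde E_1,\tilde E_2,\dots$ be independent exponentials with mean one. Since $\sum_kp_k=1$,
$$\mathbb P\bigl(\tilde E_j/p_j\in ds,\ \tilde E_k>p_ks\text{ for all }k\ne j\bigr)=p_je^{-s}\,ds .$$
The total mass over $j$ and $s$ is one. So $\min_k\tilde E_k/p_k$ is attained, and its value and location have the law of $(M,J)$. Given the value $s$ and the location $j$, the excesses $\tilde E_k-p_ks$, $k\ne j$, are independent exponentials with mean one, by lack of memory. Therefore $(E_k)$ has the same law as $(\tilde E_k)$.

It follows that the variables $1-e^{-E_k}$ are independent uniforms. The $\xi_k$ are then independent standard Gaussians by the Box–Muller formula [7]. Finally, $E_k\ge p_kM$ gives
$$\frac1{1-e^{-E_k}}\le1+\frac1{E_k}\le\Bigl(1+\frac1M\Bigr)(k+1)^2 .\qquad∎$$

Use $d$ independent copies of this construction, with initial variables $(M_i,J_i)$, $1\le i\le d$. From now on $\xi_k$ denotes the resulting standard Gaussian vector in $\mathbb R^d$. Put
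$$\Lambda=\Bigl(3+2\max_i\log(1+1/M_i)\Bigr)^{1/2}.$$
All moments of $\Lambda$ are finite, because $\mathbb P(\log(1+1/M_i)>s)\le1/(e^s-1)$. Since $4\log2<3$,
$$|\xi_k|\le\Lambda\sqrt{j+1}\qquad\text{for }2^j\le k<2^{j+1}.\tag{1}$$

Let $\Delta(u)=\max(0,\min(u,1-u))$, and set
$$\beta_n(u)=\sum_{0\le j<n}2^{-j/2}\sum_{l=0}^{2^j-1}\xi_{2^j+l}\,\Delta(2^ju-l),\qquad0\le u\le1 .$$
By the Lévy–Ciesielski construction [18, Chapter 3], $\beta_n$ converges uniformly to a standard $d$-dimensional Brownian bridge $\beta_\infty$. For $0\le n\le\infty$, define
$$W_n(t)=(1+t)\,A\,\beta_n\!\Bigl(\frac t{1+t}\Bigr),\qquad t\ge0 .$$
These paths have three properties.

**The limit is Brownian.** The centred Gaussian process $(1+t)\beta_\infty(t/(1+t))$ has covariance $\min(s,t)I$. So $W_\infty$ has the law of $AB$.

**The approximations are finite polygons.** An affine piece $\alpha+\gamma u$ of $\beta_n$ becomes the affine piece $A(\alpha+(\alpha+\gamma)t)$ of $W_n$. On the last piece, $\alpha+\gamma=\beta_n(1)=0$. So for finite $n$, the path $W_n$ is linear between the knots
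$$t_k=\frac{k}{2^n-k},\qquad0\le k\le2^n-1,$$
and it is constant after the last knot, which is at time $2^n-1$.

**The error is known in advance.** Put
$$a=6\Lambda\|A\|,\qquad e_n=a\sqrt{n+1}\,2^{-n/2}.$$
Then for finite $n$, all $n\le n'\le\infty$ and all $t\ge0$,
$$|W_{n'}(t)-W_n(t)|\le e_n(1+t).\tag{2}$$
Indeed, at each level $j$ at most one tent $\Delta(2^ju-l)$ is nonzero, and its value is at most $1/2$. So (1) gives
$$|\beta_{n'}-\beta_n|\le\frac\Lambda2\sum_{j\ge n}2^{-j/2}\sqrt{j+1}\le\frac\Lambda2\sqrt{n+1}\,2^{-n/2}\sum_{i\ge0}(i+1)2^{-i/2}.$$
The last sum equals $(1-2^{-1/2})^{-2}<12$.

## 4. The algorithm and the proof of Theorem 1

> **Algorithm.**
>
> 1. Draw $(M_i,J_i)$ for $1\le i\le d$. This determines $a$ and all the $e_n$.
> 2. Let $m\ge0$ be the least integer with $e_m\le\delta$. Put $K=a2^m$ and $C=\kappa(2+K/\delta)$.
> 3. Let $n\ge0$ be the least integer with $e_n\le\min(\delta,\varepsilon/C)$.
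> 4. Draw $\xi_1,\dots,\xi_{2^n-1}$ as in Lemma 5, and output $Y_\varepsilon=\Phi(W_n)$.

Put $Y=\Phi(W_\infty)$. This vector does not depend on $\varepsilon$, and it has law $\pi$ by Corollary 4.

**Error.** Since $W_0=0$ and $e_0=a$, inequality (2) gives $|W_m(t)|\le a(1+t)$. The path $W_m$ is constant after time $2^m-1$, so $|W_m|\le K$ everywhere. As $n\ge m$, (2) now gives
$$|W_n(t)|,\ |W_\infty(t)|\le K+\delta(1+t),\qquad|W_n(t)-W_\infty(t)|\le e_n(1+t).$$
Lemma 3 yields $|Y_\varepsilon-Y|\le Ce_n\le\varepsilon$.

**Number of random variables.** The algorithm uses $N(\varepsilon)=2d\,2^n$ uniforms. Let $\rho>0$, let $\nu\ge0$ be the least integer with $e_\nu\le\rho$, and let $q\ge\max(1,a/\rho)$. We claim that
$$2^\nu\le8q^2\log_2(2q).\tag{3}$$
This is clear if $\nu=0$. Otherwise $e_{\nu-1}>\rho$, so $2^\nu<2\nu q^2$. Since $\nu\le2\cdot2^{\nu/2}$, we get $2^{\nu/2}<4q^2$, that is, $\nu<4\log_2(2q)$. Substituting this into $2^\nu<2\nu q^2$ proves (3).

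Apply (3) to $m$ with $q=1+a/\delta$. It shows that $2^m$ is bounded by a polynomial in $\Lambda$. The same is therefore true of $K$, of $C$, and of $D=1+a/\delta+aC$.

Next apply (3) to $n$ with $q=D/\varepsilon$. For $\varepsilon\le1/2$, it gives
$$N(\varepsilon)\le16\,d\,D^2\log_2(4D)\;\varepsilon^{-2}\log_2(1/\varepsilon).$$
The random factor does not depend on $\varepsilon$, and all its moments are finite.

**Computing the output.** By Lemma 2, $\Phi(W_n)$ is the terminal value of the reflection of a finite polygon. The algorithm of [2] ends with the same task. For completeness, here is a way to do it in $O(2^n)$ operations.

Compute the values $x_k=vt_k+W_n(t_k)$ by midpoint refinement of $\beta_n$, and put $r=2^n-1$. By Lemma 2(b) and linear interpolation, $F_\infty(x_{W_n})$ is the infimum of $f_0$ over all sequences with
$$f_0\ge\dots\ge f_r,\qquad Rf_k\ge x_k\quad(0\le k\le r).$$

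Set $f_r=R^{-1}x_r$. For $k=r-1,\dots,0$, let $f_k$ minimize the sum of coordinates over the polyhedron
$$\{f\in\mathbb R^d: f\ge f_{k+1},\ Rf\ge x_k\}.$$
This polyhedron is bounded below and contains all large multiples of $h$. It is closed under coordinatewise minima, because $P\ge0$. So the minimizer exists and is its least element.

By backward induction, $(f_k)$ is the least admissible sequence, and hence $Y_\varepsilon=Rf_0$. Each step is a linear program with $d$ variables and $2d$ constraints, which takes a bounded number of operations for fixed $d$. This completes the proof of Theorem 1. ∎

### Unbiased estimation

All the $Y_\varepsilon$ approximate the same $Y$, and reducing $\varepsilon$ only requires drawing more of the $\xi_k$. So the randomization of [1] removes the bias exactly as in [2, §4.1].

Let $\varphi\ge0$ have a known Lipschitz constant, and let $T$ be an independent exponential variable with mean one. Then
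$$\mathbb E\bigl[e^T1_{\{T<\varphi(Y)\}}\bigr]=\mathbb E\varphi(Y)=\int\varphi\,d\pi .$$
Halve $\varepsilon$ until $|\varphi(Y_\varepsilon)-T|>\varepsilon\operatorname{Lip}(\varphi)$. This happens after finitely many steps, since $T\ne\varphi(Y)$ almost surely. At that point the indicator is known exactly.

## Appendix. Compound Poisson input

Let $X$ be a compound Poisson process plus a linear drift, with arrival rate $\lambda$ and nonnegative jump vector $\zeta$. Let $\pi$ be the stationary law of its reflection. In this appendix, $0<\delta<1<H$ are constants independent of $d$ such that
$$R^{-1}(\mathbb EX(1)+\delta\mathbf 1)\le0,\qquad\max_i\mathbb Ee^{\delta\zeta_i}\le H,\qquad\lambda\le H.$$
These conditions follow from assumptions (C1)–(C3) of [2]. As there, we assume that the moment generating functions of the $\zeta_i$ are available and that the corresponding exponential tilts of $\zeta$ can be sampled.

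**Theorem 6** ([2, Theorem 2]). One can sample exactly from $\pi$ using an expected number $O(d^\gamma)$ of random variables, where $\gamma$ depends only on $\delta$ and $H$.

We keep the outline of the sampler in [2]. Lemma 2(b) replaces the dominating process, and killing the tilted process replaces the passage-time analysis of [2, Proposition 4].

*Proof.* Put $z=\mathbb EX(1)+\delta\mathbf 1$ and $Z(t)=X(t)-zt$. Between jumps, every coordinate of $Z$ decreases at rate at least $\delta$.

*Reduction.* It suffices to sample $Z$ up to a finite random time $\tau$, not a jump time, such that $Z(t)\le Z(\tau)$ for all $t\ge\tau$. To see this, let $X^-$ be the left-continuous version of $X$. By Lemma 2(a) and time reversal, $RF_S(X^-)$ converges in law to $\pi$. By Lemma 2(b), it equals $RF_\tau(X^-)$ once $S\ge\tau$. So $RF_\tau(X^-)$ has law $\pi$, and it is computed by reflecting a path with finitely many linear pieces.

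*A test for upcrossings.* Put $\theta=\delta^3/(2H^2)$, so that $\theta\le\delta$. Comparing power series gives
$$\psi_i:=\log\mathbb Ee^{\theta Z_i(1)}=\lambda\,\mathbb E\bigl(e^{\theta\zeta_i}-1-\theta\zeta_i\bigr)-\theta\delta\le H^2\frac{\theta^2}{\delta^2}-\theta\delta=-\frac{\theta\delta}2 .$$
Let $b=\theta^{-1}\log(2d)$ and $T=\inf\{t:\max_iZ_i(t)>b\}$.

Choose $i$ uniformly from $\{1,\dots,d\}$. Run $Z$ under the tilted law with density $e^{\theta Z_i(t)-\psi_it}$, and kill it at an independent exponential time of rate $-\psi_i$. If it reaches time $T$ alive, accept the path with probability
$$\frac{d}{\sum_je^{\theta Z_j(T)}}\le de^{-\theta b}=\frac12 .$$
If the path is killed or rejected, report that $T=\infty$.

Survival cancels the factor $e^{-\psi_iT}$. So surviving paths have density $d^{-1}\sum_je^{\theta Z_j(T)}$ with respect to the original law on $\{T<\infty\}$, and accepted paths have density one. The test therefore samples the event $\{T<\infty\}$ exactly, together with the path up to $T$ when that event occurs.

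The tilted arrival rate is at most $H^2$, and the mean killing time is at most $2/(\theta\delta)$. So the test uses $O(1)$ arrivals in expectation, uniformly in $d$.

*Finding $\tau$.* Run $Z$ under its original law until the first time $\sigma$ at which $1+b/\delta$ time units have passed without an arrival. Put $\tau=\sigma-b/\delta$. Then $\tau$ is not a jump time, $Z$ decreases on $[\tau,\sigma]$, and $Z(\sigma)\le Z(\tau)-b\mathbf 1$.

Apply the test to $Z(\sigma+\cdot)-Z(\sigma)$. If it reports $T=\infty$, then $\tau$ has the required property. Otherwise, append the accepted path and start a new round from its endpoint. By the strong Markov property, this procedure has the same law as the corresponding procedure performed on a complete path of $Z$.

The expected number of rounds is at most two. In each round, the number of interarrival times needed to find $\sigma$ is geometric, with mean
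$$e^{\lambda(1+b/\delta)}\le e^H(2d)^{H/(\theta\delta)}.$$
Each arrival takes $d+1$ scalar random variables. By Wald's identity, the theorem holds with $\gamma=1+2H^3/\delta^4$. ∎
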